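# Polished Sample Average Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract** Sample average approximation (SAA) is optimistic, so its estimate must be corrected before it can serve as a guarantee. We determine the order of the necessary correction for all convex chance-constrained programs and all stochastic programs with bounded quasi-convex costs. We assume nothing about the distribution and impose no Lipschitz or VC condition. With $d$ decision variables, $N$ observations and significance $\alpha$, the correction at risk or cost level $\epsilon$ is of order $\sqrt{\epsilon D/N}+D/N$, where $D=d+\log(1/\alpha)$. In particular, solving a convex chance-constrained program to tolerance $\gamma\le\epsilon/8$ takes $\Theta(\epsilon D/\gamma^2)$ observations, and SAA attains this rate. The best previous bound multiplies $d$ by $\log(\epsilon/\gamma)$. We show that this factor is unavoidable for arbitrary rules of discarding constraints and disappears for optimal ones. For expected costs, where SAA can fail in two dimensions, one additional convex program repairs it at the optimal rate. The key is that decisions near the cost–risk frontier have the metric entropy of a $d$-dimensional class, although the class of all decisions can have infinite VC dimension.

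## 1 Introduction

This paper concerns the two basic models of optimization under uncertainty. They are the expected-cost problem

$$z_{\text{stoch}}=\inf_{x\in X}\mathbb E_F[c(x;\xi)]\tag{1}$$

and the chance-constrained problem

$$z_\epsilon=\inf\{f(x):x\in X,\ V(x)\le\epsilon\},\qquad V(x)=\mathbb P_F(x\notin X_\xi).\tag{2}$$

Here $X\subseteq\mathbb R^d$, and $X_\xi$ is the feasible region in scenario $\xi$. The distribution $F$ is known only through IID data $\xi^1,\dots,\xi^N$. SAA replaces $F$ by the empirical distribution. In (2), this means optimizing while violating at most $k$ of the $N$ sampled constraints.

Bertsimas, Gupta and Kallus [3] sought a modification of SAA with three properties.

**Finite-sample guarantee:** The method reports a bound on the true performance of its decision that holds with probability at least $1-\alpha$, for every $N$.

**Convergence:** The bound and the decision become optimal as $N$ grows.

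**Tractability:** The method is not much harder to compute than SAA.

Their Robust SAA hedges against all distributions that pass a goodness-of-fit test. The size of that hedge is governed by the support or dimension of $\xi$. Their convergence theory also needs equicontinuous costs, which excludes (2). This leaves a quantitative question: *how large must the correction to SAA be, and what does it depend on?*

We answer it, up to universal constants, whenever the sets $X_\xi$ are convex or the cost is bounded and quasi-convex. The only feature of the problem's structure that matters is the number of decision variables. Our contributions are as follows.

1. We prove that SAA solves every convex chance-constrained program with $O(\epsilon(d+\log(1/\alpha))/\gamma^2)$ observations, and that no method does better.
2. We prove a Dvoretzky–Kiefer–Wolfowitz (DKW) inequality for the entire trade-off curve between cost and risk.
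3. For bounded quasi-convex costs, we give a decision and a finite-sample bound that converge at the minimax rate. For convex costs they are computed by two convex programs.
4. We identify the source of the logarithm in earlier bounds. It is the price of discarding constraints suboptimally, and it cannot be removed in that generality.

Section 2 introduces the method and the entropy bound behind it. Section 3 gives finite-sample guarantees, Section 4 treats convergence and lower bounds, and Section 5 treats computation. Proofs are in the appendix.

### 1.1 Literature review

For $k=0$, the scenario approach of Calafiore and Campi [5] has an exact theory [7]. For $k>0$, Campi and Garatti [8] (see also [6]) proved the following. Let $x$ be optimal after $k$ constraints are removed by any rule, and suppose it violates the removed constraints. Then

$$\mathbb P(V(x)>\epsilon)\le\binom{k+d-1}{k}\sum_{i=0}^{k+d-1}\binom Ni\epsilon^i(1-\epsilon)^{N-i}.\tag{3}$$

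The leading factor yields a sample size of order $\epsilon(d\log(\epsilon/\gamma)+\log(1/\alpha))/\gamma^2$. To our knowledge this is the best earlier bound for general convex constraints.

That factor has been avoided for a specific removal scheme [26] and for penalized relaxations [14]. Those results certify feasibility, but not a cost close to $z_\epsilon$. Luedtke and Ahmed [22] treat finite or Lipschitz problems. VC theory [1] applies to linear constraints, but costs a factor $\log(1/\epsilon)$.

For (1), distributionally robust methods have asymptotically sharp calibrations [11, 28], and finite-sample guarantees that depend on the space of scenarios [3, 24]. Bounds for SAA that depend only on the decision space use Lipschitz continuity [9]. Without it, SAA can fail at every sample size for a bounded convex cost in the plane [13]. For such costs, a standard exponential-weights argument gives the rate $\sqrt{d\log N/N}$. We know of no earlier guarantee for all quasi-convex costs, although one with an extra logarithm follows from (3) by the thresholding in Section 2.1.

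In learning theory, compression gives optimal rates when all constraints can be met [4], but in general loses a logarithm otherwise [16].

Our tools are classical. We use the counting argument of Clarkson and Shor [10, 23], the sampling lemma of Gärtner and Welzl [15], packing arguments in the style of [12, 18], and chaining. Covering a class by solving feasible subproblems of a sample also appears in [20]. The new ingredient is that near-efficiency turns the one-sided approximation given by a subsample into a two-sided one.

### 1.2 Setup

The set $X\subseteq\mathbb R^d$ is nonempty, closed and convex. The function $f:X\to\mathbb R$ is continuous and convex with bounded sublevel sets. Each constraint $X_\xi\subseteq X$ is closed and convex, and may be empty. All events considered are assumed measurable.

Write $y\prec x$ if $(f(y),y_1,\dots,y_d)$ lexicographically precedes $(f(x),x_1,\dots,x_d)$. For a finite list $T$ of constraints with a common point, $\operatorname{opt}(T)$ is the $\prec$-least point of $X$ satisfying all of them.

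Throughout, $0<\alpha\le1/2$ and $D=d+\log(1/\alpha)$. The letter $C$ denotes universal constants that may change between occurrences.

## 2 Polishing and the efficient frontier

Let $\mathcal L$ be a finite list of constraints, with repetitions allowed. Let $W_{\mathcal L}(x)$ be the set of entries violated by $x$, and put $K_{\mathcal L}(x)=|W_{\mathcal L}(x)|$. We omit the subscript when $\mathcal L$ is the sample.

**Definition 1** A point is *polished* for $\mathcal L$ if it equals $\operatorname{opt}(T)$ for some sublist $T$. To *polish* $x$ is to replace it by $\operatorname{opt}(\mathcal L\setminus W_{\mathcal L}(x))$. The *gap* of $x$ is

$$G_{\mathcal L}(x)=K_{\mathcal L}(x)-\min_{y\preceq x}K_{\mathcal L}(y).$$

Polishing never raises the objective and never violates a new constraint. The gap counts the violations that could be avoided at no cost. Points with zero gap form the efficient frontier.

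### 2.1 The Polished SAA approach

---

**For problem (2):** Choose $k$. Return $x_k$, the $\prec$-least point with $K(x)\le k$.

**For problem (1), with costs in $[0,1]$:**

1. Find $x_{\text{SAA}}$ whose empirical cost $\hat z$ is within $1/N$ of the infimum.
2. Draw independent uniform thresholds $U_1,\dots,U_N\in[0,1]$.
3. Return
$$\bar x=\arg\min\{\|x\|_2^2:\ x\in X,\ c(x;\xi^i)\le U_i\text{ for every } i\text{ with }c(x_{\text{SAA}};\xi^i)\le U_i\}.$$

---

The first method is ordinary SAA with a tie-breaking rule. Its solution is automatically polished and has zero gap.

The second method polishes $x_{\text{SAA}}$ for the constraints $X_{(\xi,U)}=\{x\in X:c(x;\xi)\le U\}$, with $f=\|\cdot\|_2^2$. For these constraints $V(x)=\mathbb E_F[c(x;\xi)]$, so one theory covers both problems.

### 2.2 The entropy of efficient decisions

For $d\ge2$, convex constraints can cut out any subset of the vertices of a polygon. Uniform convergence over $X$ therefore fails. Near the frontier the picture is different. Define

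$$\rho(x,y)=|W_{\mathcal L}(x)\,\triangle\,W_{\mathcal L}(y)|.$$

**Proposition 1** *Let $M>0$ and $t\ge d$. Any set of points with $K_{\mathcal L}\le M$, $G_{\mathcal L}\le t$ and pairwise $\rho$-distances greater than $18t$ has at most*

$$2\,\big(e(1+4M/t)\big)^d$$

*elements.*

The bound does not depend on the length of the list. To see why it holds, optimize over a small random subset of the constraints that $x$ satisfies. The result $y$ is no more expensive than $x$, violates few new constraints, and comes from a small pool of candidates. In general $y$ may satisfy many constraints that $x$ violates. If $x$ has a small gap, it cannot, so $y$ is close to $x$.

## 3 Finite-sample performance guarantees

Our main result applies to any polished decision, however it was found.

**Theorem 1** *Fix $k,g\ge0$, and put $m=k+D$ and $\ell=\log(em/D)$. With probability at least $1-\alpha$, every polished $x$ with $K(x)\le k$ and $G(x)\le g$ satisfies*

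$$NV(x)\le K(x)+C\sqrt{mD}+C\sqrt{gD\ell}.\tag{4}$$

The logarithm multiplies only the gap. It disappears when $g\le k/\ell$.

### 3.1 Chance constraints

**Theorem 2** *(a) With probability at least $1-\alpha$, if $x_k$ exists then*

$$NV(x_k)\le k+C(\sqrt{kD}+D).$$

*(b) Let $0<\gamma\le\epsilon<1$ and $z_{\epsilon-\gamma}<\infty$. Take $k=\lfloor(\epsilon-\gamma/2)N\rfloor$ and*

$$N\ge C\,\frac{\epsilon\,(d+\log(1/\alpha))}{\gamma^2}.$$

*With probability at least $1-\alpha$, the point $x_k$ exists, $V(x_k)\le\epsilon$, and $f(x_k)\le z_{\epsilon-\gamma}$.*

*(c) Let $V^*=\inf_XV$, and let $x^\circ$ be the $\prec$-least minimizer of $K$. With probability at least $1-\alpha$,*

$$V(x^\circ)\le V^*+C\big(\sqrt{V^*D/N}+D/N\big).$$

*Example 1 (linear classification).* Let $X=\mathbb R^d$, $f=\|\cdot\|_2^2$ and $X_{(a,y)}=\{x:y\,a^Tx\ge1\}$. Then $V(x)$ bounds the misclassification probability of $x$. By scaling, $V^*$ is the infimum of that probability. Part (c) thus gives a proper agnostic learner for halfspaces with no factor $\log(1/V^*)$. For general VC classes, no proper learner achieves this [17].

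### 3.2 The entire frontier

For $t\ge\min_Xf$, define the true and empirical frontiers

$$\Phi(t)=\inf\{V(x):f(x)\le t\},\qquad\hat\Phi(t)=\min\{K(x)/N:f(x)\le t\}.$$

Let $x(t)$ be the $\prec$-least point attaining $\hat\Phi(t)$.

**Theorem 3** *With probability at least $1-\alpha$, for all $t$ simultaneously,*

$$|\hat\Phi(t)-\Phi(t)|\le C\sqrt{D/N}\qquad\text{and}\qquad V(x(t))\le\hat\Phi(t)+C\sqrt{D/N}.$$

On an interval, with $f(x)=x$ and $X_\xi=\{x\ge\xi\}$, this is the DKW inequality up to the constant. So the Kolmogorov–Smirnov band used in [3] for scalar data has a counterpart for every convex program, placed around the frontier instead of around $F$. The decision maker may choose a point on the frontier after seeing the data.

### 3.3 Quasi-convex costs

**Theorem 4** *Let $c(x;\xi)\in[0,1]$ be lower semicontinuous and quasi-convex in $x$. There is a universal constant $C_0$ such that the bound*

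$$\bar z=\hat z+C_0\big(\sqrt{\hat zD/N}+D/N\big)$$

*satisfies, with probability at least $1-\alpha$ over the data and the thresholds,*

$$\mathbb E_F[c(\bar x;\xi)]\le\bar z\le z_{\text{stoch}}+C\big(\sqrt{z_{\text{stoch}}D/N}+D/N\big).$$

No data are held out, and $\bar x$ has no tuning parameter. The result involves neither the dimension of $\xi$, the diameter of $X$, nor a modulus of continuity. By the example in [13], it is false with $x_{\text{SAA}}$ in place of $\bar x$.

## 4 Convergence

Apply Theorem 4 with $\alpha=N^{-2}$. By the Borel–Cantelli lemma, both $\bar z$ and the true cost of $\bar x$ converge almost surely to $z_{\text{stoch}}$. The expected cost is lower semicontinuous by Fatou's lemma, so every limit point of the decisions is optimal.

The rates in Theorems 2 and 4 cannot be improved, even for linear problems.

**Theorem 5** *Let $0<\epsilon\le1/4$, $0<\gamma\le\epsilon/8$ and $\alpha\le1/8$. There is an instance of (2) with linear constraints for which the following holds. Any procedure that returns $x$ with $V(x)\le\epsilon$ with probability at least $1-\alpha$, for every $F$ with $z_{\epsilon-\gamma}<\infty$, needs*

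$$N\ge\frac{\epsilon D}{C\gamma^2}.$$

*The same bound holds for (1), with an affine cost in $[0,1]$, for procedures that achieve expected cost at most $\epsilon$ whenever $z_{\text{stoch}}\le\epsilon-\gamma$.*

The gap term in (4) cannot be dropped either.

**Theorem 6** *Let $d\ge2$, $k\ge Cd$ and $N\ge3k$. There is an instance of (2) in which, with probability at least $1/2$, some polished $x$ satisfies*

$$K(x)\le k\qquad\text{and}\qquad NV(x)\ge k+C^{-1}\sqrt{kd\log(k/d)}.$$

Thus an analysis covering all removal rules must lose the logarithm. Optimal removal improves out-of-sample feasibility as well as in-sample cost.

## 5 Tractability

For convex costs, Polished SAA solves the usual SAA problem and then one convex program with at most $N$ additional constraints. Suppose $X$ is a polyhedron and the cost is piecewise linear or the value of a linear recourse problem. Then these are a linear program and a convex quadratic program.

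For (2), computing $x_k$ is NP-hard in general [2], though polynomial for linear programs of fixed dimension [23]. Theorem 1 does not require an exact solution. Take any heuristic solution with at most $k$ violations and polish it, obtaining $x$. Suppose a lower bound from an integer programming solver shows that every $y$ with $f(y)\le f(x)$ violates at least $k-k/\ell$ constraints. Then $G(x)\le k/\ell$, and $x$ has the feasibility guarantee of Theorem 2(a).

The upper bounds use convexity only through Lemma 1 below. They therefore hold whenever every optimum is determined by at most $d$ constraints. With $n$ integer and $n'$ continuous variables, one may take $d=2^n(n'+1)-1$ [19].

## 6 Conclusion

For convex chance constraints and bounded quasi-convex costs, the correction that SAA needs has the same order as for a single Bernoulli mean, with $\log(1/\alpha)$ replaced by $d+\log(1/\alpha)$. The reason is that efficient decisions form a small class even when the class of all decisions does not.

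We have not optimized the constants, and (3) may be numerically smaller at moderate sample sizes. The exact worst-case law of $V(x_k)$ remains open. As $N\to\infty$ with $N\epsilon$ fixed, (3) becomes the union bound over monotone paths in a $(k+1)\times d$ grid of exponential weights. The corresponding last-passage time has the order found in Theorem 2(a). We do not know whether its law gives the sharp bound.

## 7 Appendix

### 7.1 Two lemmas

A *$p$-sample* of a list keeps each entry independently with probability $p$. Both lemmas are known [5, 10, 15]. We prove them to show that no nondegeneracy assumption is needed.

**Lemma 1** *If $x=\operatorname{opt}(T)$, there is $B\subseteq T$ with $|B|\le d$ and $\operatorname{opt}(B)=x$.*

*Proof* The set $H=\{y\in X:y\prec x\}$ is convex, because $f$ is convex and lexicographic half-spaces are convex. The family consisting of $H$ and the members of $T$ has empty intersection. By Helly's theorem, so does a subfamily of at most $d+1$ sets. This subfamily includes $H$, since all members of $T$ contain $x$. Let $B$ consist of its other members. ∎

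We call $B$ a *basis* of $x$. If $R\supseteq B$ and $x$ satisfies every constraint in $R$, then $\operatorname{opt}(R)=x$.

**Lemma 2** *Let $\mathcal B$ be the set of points polished for $\mathcal L$.*

*(a) For $0<p<1$, we have $\sum_{x\in\mathcal B}(1-p)^{K_{\mathcal L}(x)}\le p^{-d}$. For $s>0$, at most $(e(1+s/d))^d$ points of $\mathcal B$ have $K_{\mathcal L}\le s$.*

*(b) If $\mathcal L$ has a common point and $R$ is a $p$-sample with $0<p\le1$, then $\mathbb E\,K_{\mathcal L}(\operatorname{opt}(R))\le d/p$.*

*Proof* (a) Fix a basis for each $x\in\mathcal B$. With probability at least $p^d(1-p)^{K_{\mathcal L}(x)}$, a $p$-sample $R$ contains this basis and misses $W_{\mathcal L}(x)$. In that case $\operatorname{opt}(R)=x$. These events are disjoint for distinct $x$, which proves the first claim. Taking $p=d/(s+d)$ bounds the count by

$$(1+s/d)^d(1+d/s)^s\le(e(1+s/d))^d.$$

(b) Let $E_i$ be the event that $\operatorname{opt}(R\setminus\{i\})$ violates entry $i$. It is independent of whether $i\in R$. If $i\in R$ and $E_i$ occurs, then $i$ belongs to every basis of $\operatorname{opt}(R)$ contained in $R$. Hence $p\sum_i\mathbb P(E_i)\le d$. Finally, if $\operatorname{opt}(R)$ violates $i$, then $i\notin R$ and $E_i$ occurs. ∎

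### 7.2 Proof of Proposition 1

All subscripts $\mathcal L$ are omitted in this proof. Let $\mathcal N$ be a set as in the statement, and let $R$ be a $p$-sample of $\mathcal L$ with $p=d/t$. For $x\in\mathcal N$, put

$$y_x=\operatorname{opt}(R\setminus W(x)).$$

Lemma 2(b), applied to $\mathcal L\setminus W(x)$, gives $\mathbb E|W(y_x)\setminus W(x)|\le t$. Also $\mathbb E|R\cap W(x)|\le pM$. Call $x$ *good* if

$$|W(y_x)\setminus W(x)|\le4t\qquad\text{and}\qquad|R\cap W(x)|\le4pM.$$

By Markov's inequality, each $x$ is good with probability at least $1/2$. Fix an $R$ for which at least half of $\mathcal N$ is good.

Since $y_x\preceq x$ and $G(x)\le t$, we have $K(x)-K(y_x)\le t$. For good $x$, therefore,

$$\rho(x,y_x)=2|W(y_x)\setminus W(x)|+K(x)-K(y_x)\le9t.$$

By the triangle inequality, distinct good points have distinct $y_x$. Each such $y_x$ is polished for $R$ and violates at most $4pM$ entries of $R$. By Lemma 2(a), there are at most $(e(1+4pM/d))^d=(e(1+4M/t))^d$ such points. ∎

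### 7.3 Proof of Theorem 1

Draw a second, independent sample of size $N$, and let $K'(x)$ count its violated constraints.

**Lemma 3** *With probability at least $1-\alpha$, every $x$ that is polished for the first sample, with $K(x)\le k$ and $G(x)\le g$, satisfies*

$$K'(x)-K(x)\le C\sqrt{mD}+C\sqrt{gD\ell}.$$

*Proof* Pair the $i$th constraints of the two samples, and swap each pair independently with probability $1/2$. This preserves the joint law. Condition on the list $\mathcal L$ of all $2N$ constraints, so that only the swaps are random.

Let $\mathcal B$ be the set of points polished for $\mathcal L$. It does not depend on the swaps, and it contains every point polished for the first sample. Put $S=K'-K$, so that $K_{\mathcal L}=2K+S$.

We can write $S(x)=\sum_i\sigma_ib_i(x)$, where the $\sigma_i$ are independent uniform signs and $b_i(x)$ is the difference of the two violation indicators in pair $i$. Then

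$$\sum_ib_i(x)^2\le K_{\mathcal L}(x),\qquad\sum_i(b_i(x)-b_i(y))^2\le2\rho(x,y).$$

By Hoeffding's inequality, each of the bounds

$$|S(x)|\le\sqrt{2K_{\mathcal L}(x)u},\qquad|S(x)-S(y)|\le2\sqrt{\rho(x,y)u}\tag{5}$$

fails with probability at most $2e^{-u}$, for fixed $x,y$ and $u>0$.

*Step 1: few violations in total.* A pair with one violated constraint contributes a factor $3/4$ to $\mathbb E\,2^{-K(x)}$. A pair with two contributes $1/2\le(3/4)^2$. Hence

$$\mathbb P(K(x)\le k)\le2^k(3/4)^{K_{\mathcal L}(x)}.$$

Put $M=20m$, write $3/4=(6/7)(7/8)$, and use Lemma 2(a) with $p=1/8$. The probability that some $x\in\mathcal B$ has $K(x)\le k$ and $K_{\mathcal L}(x)>M$ is at most

$$2^k(6/7)^M8^d\le e^{-d}\alpha^3\le\alpha/4.$$

We may therefore restrict attention to $\mathcal B_M=\{x\in\mathcal B:K_{\mathcal L}(x)\le M\}$. The function $s\mapsto s\log(e(1+M/s))$ is increasing, so Lemma 2(a) gives

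$$\log|\mathcal B_M|\le D\log(e(1+M/D))\le5D\ell.\tag{6}$$

*Step 2: a small gap in the full list.* By (5) and (6), with probability at least $1-\alpha/4$,

$$|S(x)|\le C_1\sqrt{mD\ell}\qquad\text{for all }x\in\mathcal B_M,$$

where $C_1\ge1$ is universal. Let $x\in\mathcal B_M$ have $G(x)\le g$, and let $y\preceq x$ minimize $K_{\mathcal L}$. After polishing $y$ for $\mathcal L$, we may assume $y\in\mathcal B_M$. Then

$$G_{\mathcal L}(x)=2(K(x)-K(y))+S(x)-S(y)\le2g+2C_1\sqrt{mD\ell}.$$

Consequently $x$ lies in

$$\mathcal E=\{x\in\mathcal B_M:G_{\mathcal L}(x)\le\delta\},\qquad\delta=\min\{M,\ 2g+2C_1\sqrt{mD\ell}\}.$$

The set $\mathcal E$ does not depend on the swaps, and $\delta\ge d$.

*Step 3: chaining over $\mathcal E$.* Put $t_j=2^{-j}M$, and choose $J\ge0$ with $\delta\le t_J<2\delta$. For $0\le j\le J$, let $\mathcal N_j$ be a maximal subset of $\mathcal E$ with pairwise distances greater than $18t_j$. Proposition 1 gives

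$$\log|\mathcal N_j|\le Cd(j+1).$$

By maximality, each $x\in\mathcal E$ has a point $\pi_j(x)\in\mathcal N_j$ within distance $18t_j$. In particular, $\rho(\pi_j(x),\pi_{j-1}(x))\le54t_j$.

Apply (5) and a union bound, allowing failure probability $2^{-j-3}\alpha$ at level $j$. With probability at least $1-\alpha/4$, for all $x\in\mathcal E$ and $1\le j\le J$,

$$|S(\pi_0(x))|\le C\sqrt{MD},\qquad|S(\pi_j(x))-S(\pi_{j-1}(x))|\le C\sqrt{t_j(j+1)D}.$$

These terms sum to at most $C\sqrt{mD}$.

The last link has $\rho(x,\pi_J(x))\le36\delta$, and there are at most $|\mathcal B_M|$ such links. By (5) and (6), with probability at least $1-\alpha/4$, all of them satisfy

$$|S(x)-S(\pi_J(x))|\le C\sqrt{\delta D\ell}\le C\sqrt{gD\ell}+C\sqrt{mD}\,\big(\ell^3D/m\big)^{1/4}.$$

Finally, $\ell^3D/m\le4$, because $\log^3(eu)\le4u$ for $u\ge1$. Adding the links and the four failure probabilities proves the lemma. ∎

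We now prove the theorem. Let $A$ be the bound of Lemma 3 at level $\alpha/2$. Suppose the first sample has a polished $x$ with $K(x)\le k$, $G(x)\le g$ and $NV(x)>K(x)+A+1$. Select the $\prec$-least such point.

Conditionally on the first sample, $K'(x)$ is binomial with mean $NV(x)$. A binomial median lies between the floor and the ceiling of the mean [21]. Thus $K'(x)-K(x)>A$ with conditional probability at least $1/2$. By Lemma 3, the supposed event has probability at most $\alpha$. Replacing $\alpha$ by $\alpha/2$ and adding $1$ affect only the constant in (4). ∎

In the remaining proofs we likewise split $\alpha$ among a bounded number of events without further comment.

### 7.4 Proof of Theorem 2

(a) Polishing $x_k$ gives a point $y\preceq x_k$ with $K(y)\le k$, so $y=x_k$. Every $y\prec x_k$ has $K(y)>k\ge K(x_k)$, so $G(x_k)=0$. Apply Theorem 1 with $g=0$.

(b) For a large enough constant in the bound on $N$, part (a) gives $V(x_k)\le\epsilon$. The function $V$ is lower semicontinuous by Fatou's lemma, so $z_{\epsilon-\gamma}$ is attained at some $x^*$. Bernstein's inequality gives

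$$K(x^*)\le(\epsilon-\gamma)N+C(\sqrt{\epsilon ND}+D)\le(\epsilon-\gamma/2)N.$$

Hence $K(x^*)\le k$. So $x_k$ exists and $f(x_k)\le f(x^*)$.

(c) The point $x^\circ$ is polished and has zero gap. Choose $x^*$ with $V(x^*)\le V^*+1/N$. Bernstein's inequality gives $K(x^\circ)\le K(x^*)\le k$, where $k=NV^*+C(\sqrt{NV^*D}+D)$. Apply Theorem 1 with this $k$ and $g=0$. ∎

### 7.5 Proof of Theorem 3

We may assume $D\le N$. Every $x(t)$ is polished and has zero gap. Theorem 1 with $k=N$ and $g=0$ gives, for all $t$,

$$\Phi(t)\le V(x(t))\le\hat\Phi(t)+C\sqrt{D/N}.$$

For the other direction, let $A\le C\sqrt{ND}$ be the bound of Lemma 3 for $k=N$ and $g=0$. Suppose that $N\hat\Phi(t)>N\Phi(t)+A+1$ for some $t$. Using only the first sample, choose such a $t$ and a point $x$ with

$$f(x)\le t,\qquad NV(x)<N\hat\Phi(t)-A-1.$$

With conditional probability at least $1/2$, we have $K'(x)\le NV(x)+1$. Let $x'(t)$ be the frontier point of the second sample. Then

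$$K'(x'(t))\le K'(x)<N\hat\Phi(t)-A\le K(x'(t))-A.$$

Lemma 3, with the samples exchanged, bounds the probability of this event. ∎

### 7.6 Proof of Theorem 4

Use the constraints $X_{(\xi,U)}$ of Section 2.1. They are closed and convex, and $V(x)=\mathbb E_F[c(x;\xi)]$. Write $z=z_{\text{stoch}}$ and $r=\sqrt{zD/N}+D/N$. Note that $0\le u\le z+Cr$ implies $\sqrt{uD/N}\le Cr$.

Choose $x^*$ with $V(x^*)\le z+1/N$. Its cost has variance at most $V(x^*)$, so Bernstein's inequality gives

$$\hat z\le z+Cr.\tag{7}$$

Given the data, $K(x_{\text{SAA}})$ is a sum of independent Bernoulli variables with total mean $N\hat z$. A second application of Bernstein's inequality gives

$$K(\bar x)\le K(x_{\text{SAA}})\le N\hat z+CNr\le k,\tag{8}$$

where $k=Nz+CNr$ is deterministic. For this $k$ we have $\sqrt{mD}\le CNr$ and $D\ell\le2\sqrt{mD}\le CNr$.

Apply Theorem 1 with $(k,0)$ to the $\prec$-least minimizer $x^\circ$ of $K$. This gives

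$$K(x^\circ)\ge NV(x^\circ)-CNr\ge Nz-CNr.$$

Hence $G(\bar x)\le K(\bar x)-K(x^\circ)\le g$, where $g=CNr$ is deterministic.

The point $\bar x$ is polished, and $\sqrt{gD\ell}\le CNr$. Theorem 1 with $(k,g)$, together with (8), yields

$$z\le V(\bar x)\le\hat z+Cr.$$

Since $Cr\le z/2+C'D/N$ for a universal $C'$, it follows that $z\le2\hat z+CD/N$. Therefore $r\le C(\sqrt{\hat zD/N}+D/N)$, and $V(\bar x)\le\bar z$ for a suitable $C_0$. The upper bound on $\bar z$ follows from (7). ∎

### 7.7 Proof of Theorem 5

Let $X=[0,1]^d$, $f=0$, $q=2\epsilon+6\gamma\le1$ and $\theta=8\gamma/q\le1/2$. For $\omega\in\{0,1\}^d$, define $F_\omega$ as follows.

- With probability $1-q$, the scenario imposes no constraint and no cost.
- Otherwise it is a pair $(j,y)$. The index $j$ is uniform, and $y\in\{0,1\}$ equals $\omega_j$ with probability $(1+\theta)/2$. The constraint is $x_j=y$, and the cost is $|x_j-y|$.

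Then

$$V(x)\ge\mathbb E_{F_\omega}[c(x;\xi)]=\epsilon-\gamma+8\gamma\|x-\omega\|_1/d,$$

with equality at $x=\omega$. In either problem, success therefore requires $\|x-\omega\|_1\le d/8$.

If $\omega$ and $\omega'$ differ in $h$ coordinates, the Kullback–Leibler divergence between the laws of the samples is

$$\frac{Nhq\theta}{d}\log\frac{1+\theta}{1-\theta}\le\frac{3Nhq\theta^2}{d}\le\frac{96Nh\gamma^2}{\epsilon d}.$$

Suppose $N\le\epsilon d/(768\gamma^2)$. By Pinsker's inequality, the laws with $h=1$ are within total variation $1/4$. Assouad's argument [27] then gives $\mathbb E\|x-\omega\|_1\ge3d/8$ for some $\omega$. But a successful procedure has $\mathbb E\|x-\omega\|_1\le d/8+\alpha d\le d/4$. Hence $N>\epsilon d/(768\gamma^2)$.

No $x$ succeeds for both the all-zeros and the all-ones vector. The Bretagnolle–Huber inequality [27] therefore gives

$$2\alpha\ge\tfrac12\exp(-96N\gamma^2/\epsilon).$$

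For $\alpha\le1/8$, this implies $N\ge\epsilon\log(1/\alpha)/(288\gamma^2)$. Combining the two bounds completes the proof. ∎

### 7.8 Proof of Theorem 6

Put $b=\lfloor d/2\rfloor$, $\kappa=k/b$, $h=\lfloor\kappa^{1/4}\rfloor$ and $s=\beta\sqrt{\kappa\log\kappa}$, where $\beta>0$ is a small universal constant. The hypothesis $k\ge Cd$ lets us take $\kappa$ large.

Let $P$ be the polygon with vertices $p_j=(j,j^2)$ for $1\le j\le h$. Take $X=P^b$, with one extra coordinate fixed at zero if $d$ is odd, and take $f=0$. For each of the $b$ blocks there are two kinds of scenario.

- For each $j$, a *selector*, with probability $h/N$, requires the block to equal $p_j$.
- A *noise* scenario, with probability $2(\kappa+s/4)/N$, requires the block to lie in the convex hull of a uniformly random subset of the vertices.

These probabilities sum to at most $3k/N\le1$, and the remaining scenarios impose no constraint. Every $x$ whose blocks are vertices satisfies

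$$NV(x)\ge k+bs/4\ge k+C^{-1}\sqrt{kd\log(k/d)}.$$

It remains to find such an $x$ that is polished and has $K(x)\le k$.

Let $n_a$ be the number of noise scenarios observed in block $a$. Call the block *good* if all its selectors occur, $n_a\ge\kappa$, and some vertex violates at most $n_a/2-s$ of its noise scenarios.

Given $n_a$, the violation counts of the $h$ vertices are independent $\operatorname{Bin}(n_a,1/2)$ variables. We use the standard lower bound [25]

$$\mathbb P(\operatorname{Bin}(n,1/2)\le n/2-s)\ge C^{-1}e^{-Cs^2/n},\qquad0\le s\le n/8.$$

For small $\beta$ and $n_a\ge\kappa$, this probability is at least $C^{-1}\kappa^{-1/8}$, while $h$ is of order $\kappa^{1/4}$. Some selector is missing with probability at most $he^{-h}$, and $\mathbb En_a\ge2\kappa$. So a block is good with probability tending to one as $\kappa\to\infty$. By Markov's inequality, at least half the blocks are good with probability at least $3/4$.

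Let $x$ use a vertex with at most $n_a/2-s$ noise violations in each good block, and $p_1$ in every other block. It is the optimum of one selector from each good block, so it is polished.

Let $Y_a$ count the noise violations of $p_1$ in block $a$, and put

$$Q=\Big|\tfrac12\sum_an_a-k-bs/4\Big|+\sum_a|Y_a-n_a/2|+\#\{\text{observed selectors}\}.$$

Variance bounds and $h^2\le\sqrt\kappa$ give $\mathbb EQ\le Cb\sqrt\kappa$. Thus $Q\le4Cb\sqrt\kappa$ with probability at least $3/4$. On the intersection of the two events,

$$K(x)\le k+bs/4+Q-bs/2\le k$$

for large $\kappa$. ∎
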